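# The Price of Building a Reputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patient leader facing myopic Bayesian followers can approach her Stackelberg payoff without any power to commit, provided that they think she might be committed. We determine how quickly this happens. We study the reputation model of Fudenberg and Levine with effective horizon $T$ and a smooth prior over mixed commitments. For almost every game whose Stackelberg commitment is mixed, we prove that in *every* Nash equilibrium the leader falls short of the Stackelberg payoff by $\Theta(\sqrt{\log T/T})$. The relative-entropy method bounds this loss by $O((\log T/T)^{1/3})$ and leaves its sign open. We then allow arbitrary history-dependent commitment types of total probability $\pi$. We show that the smallest attainable loss is asymptotically $\sigma\Phi^{-1}(1-\pi)/\sqrt T$ for a finite horizon, where $\sigma$ is the standard deviation of the leader's payoff under her Stackelberg commitment. We also treat discounting, general priors and noisy observations.

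## 1 Introduction

Consider a leader who plays the same game against a long sequence of followers. If she could commit publicly to a mixed strategy, she would earn the Stackelberg payoff. In practice the followers see only her past actions. They must infer both which mixture she uses and whether she is bound to any mixture at all.

Reputation theory says that a small prior probability of commitment suffices in the limit of infinite patience. What does the leader pay along the way? Should she simply act like a committed player? Could she profit from the followers' uncertainty?

Muthukumar and Sahai [MS19] studied these questions for a follower who takes commitment for granted and responds to finitely many samples. They left open the repeated game, with a finite horizon or discounting, in which belief in commitment has to be earned. This paper finds the leader's loss in that game, up to constant factors, for all equilibria at once.

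### 1.1 Related work

The model originates in [KW82, MR82]. Fudenberg and Levine [FL89, FL92] proved that a patient leader's equilibrium payoffs approach the Stackelberg payoff. Gossner [Gos11] gave explicit bounds using relative entropy, and Dalkıran and Yüksel [DY16] gave a refinement using measure concentration.

These guarantees come from imitating a commitment type. Suppose that types lying $\epsilon$ inside the desired best-response region have prior mass $e^{-\Lambda}$. The entropy method then bounds the loss by $O(\epsilon+\Lambda/(T\epsilon^2))$, which is $O((\log T/T)^{1/3})$ for a smooth prior. In the other direction, it says that the leader exceeds the Stackelberg payoff by at most $O(T^{-1/2})$. To our knowledge, neither the true rate nor the sign of the difference was known.

Pei uses non-stationary play to study mixed reputations under interdependent values [Pei20a], and to characterize limit payoffs without commitment types [Pei20b]. Li and Pei [LP21] characterize limiting action frequencies for a pure commitment type. Cripps, Mailath and Samuelson [CMS04] show that reputations eventually disappear under imperfect monitoring, without giving a rate.

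Convergence rates are known for repeated games with *complete* information [HT16, SW25]. There too, providing incentives makes continuation payoffs fluctuate on the scale $T^{-1/2}$. Normal quantiles appear in zero-sum repeated games with incomplete information [MZ76]. Finite-sample bounds for followers who estimate a fixed mixture are given in [BHP14, MS19, KSM+23].

We borrow the posterior-counting argument of [FL89], the entropy inequality of [Gos11], the testing argument of Bayesian asymptotics [GGV00], and promised payoffs [APS90].

### 1.2 Our contributions

First, we show that the leader can improve on imitation. An adaptive rule replaces the term $\Lambda/(T\epsilon^2)$ by $\Lambda/(T\epsilon)$ (Theorem 1).

Second, we prove a matching converse for every equilibrium. For a smooth prior the loss is strictly positive and of order $\sqrt{\log T/T}$ (Theorem 2, our main result). For other priors on stationary types, it is governed by the same prior-mass condition as Bayesian posterior contraction (Theorem 3).

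Third, we find the exact second-order term of the best payoff that any specification of commitment types can support (Theorem 4).

Finally, we extend the rate to noisy observations (Theorem 5).

## 2 Problem statement

### 2.1 Preliminaries

The leader's and follower's payoff matrices are $A,B\in[0,1]^{m\times n}$, with columns $a_j$ and $b_j$. Let $\mathcal B$ be the compact set of pairs $(x,y)\in\Delta_m\times\Delta_n$ in which $y$ is a best response to $x$. Define
$$f^*=\max_{(x,y)\in\mathcal B}x^\top Ay,\qquad e(x,y)=f^*-x^\top Ay,\qquad s(x,y)=\operatorname{Var}_{i\sim x}\big[(Ay)_i\big].$$
Thus $f^*$ is the **Stackelberg payoff**. A pair in $\mathcal B$ is *optimal* if $e(x,y)=0$. Let $\sigma^2$ be the minimum of $s$ over optimal pairs.

The set $\mathcal X^*$ of optimal commitments is the union of the polytopes $\mathcal X_j^*=\{x:(x,j)\text{ is optimal}\}$. Its codimension is $d=m-1-\dim\mathcal X^*$. Distances are measured in $\|\cdot\|_1$. The *margin* of response $j$ at $x$ is the concave function
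$$g_j(x)=\min_{k\ne j}\langle x,b_j-b_k\rangle .$$

**Definition 1.** The game is **regular** if $\sigma>0$ and there is an optimal pair $(x^*,j^*)$ with $g:=\max_x g_{j^*}(x)>0$.

The first condition says that reputation is needed. It is equivalent to $f^*>\max_{\mathcal B}\min_{i\in\operatorname{supp}x}(Ay)_i$, and the right side bounds the leader's equilibrium payoff when there are no commitment types [FKM90]. It implies $d\ge1$, because a full-dimensional $\mathcal X_j^*$ would make $a_j$ constant. The second condition says that $j^*$ can be induced strictly.

For almost every $(A,B)$, the optimal pair is unique and $g>0$, and the game is regular exactly when $x^*$ is mixed.

### 2.2 Repeated play without established commitment

In each round $t$, the leader and a new follower move simultaneously. Both actions become public. A round may end with a public lottery, with finitely many outcomes, whose law depends on the public history.

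Round $t$ has weight $\gamma_t$ in the leader's payoff. We treat two cases together, writing $\tau^2=\sum_t\gamma_t^2$.

- **Finite horizon:** $\gamma_t=1/T$ for $t\le T$, so $\tau^2=1/T$.
- **Discounting:** $\gamma_t=(1-\delta)\delta^{t-1}$ and $T=1/(1-\delta)$, so $\tau^2=1/(2T-1)$.

With probability $1-\pi>0$ the leader is *strategic*. Otherwise she is a *commitment type*, which follows a fixed behavior strategy. The prior on commitment types is a measure $\mu$ of total mass $\pi$. A *stationary* type $\theta\in\Delta_m$ plays i.i.d. from $\theta$.

At the history $h_t$ preceding round $t$, let $x_t$ be the strategic leader's mixture, $p_t$ the Bayesian forecast of the leader's action, and $y_t$ the follower's mixture.

**Definition 2.** In a **Nash equilibrium**, the strategic leader maximizes her expected weighted payoff, and $(p_t,y_t)\in\mathcal B$ at every history of positive probability. If her payoff is $V$, her **loss** is $L=f^*-V$.

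Equilibria exist by standard arguments [FL83]. Asymptotic statements concern $T\to\infty$ with the stage game fixed. They are uniform over equilibria and lotteries.

## 3 Main Results

### 3.1 Adaptive play improves on imitation

**Example 1.** In the product choice game, the leader chooses high or low effort and the follower chooses whether to trust her:
$$A=\frac13\begin{pmatrix}2&0\\3&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
Here $x^*=(\frac12,\frac12)$, $f^*=5/6$, $\sigma=1/6$ and $g=1$.

Consider a type that exerts high effort with probability $\frac12+\epsilon$, and a follower whose forecast is $\frac12$. Imitating the type raises its log-posterior by about $2\epsilon^2$ in expectation. Exerting high effort for sure raises it by about $2\epsilon$. The leader should therefore randomize only while she is trusted.

**Theorem 1.** *Fix a response $j$ and a set $\mathcal C$ of commitment types with $\mu(\mathcal C)>0$. Suppose that in round $t$ every type in $\mathcal C$ plays a mixture $\theta$ satisfying*
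$$\langle\theta,a_j\rangle\ge f^*-\epsilon_t,\qquad g_j(\theta)\ge\kappa_t,$$
*where $\epsilon_t\ge0$ and $\kappa_t>0$. Then, whatever the other types are, every equilibrium satisfies*
$$L\le\sum_t\gamma_t\epsilon_t+2\log\frac1{\mu(\mathcal C)}\cdot\sup_t\frac{\gamma_t}{\kappa_t}.$$

### 3.2 The loss in every equilibrium

For a smooth prior, no equilibrium improves on the order of this guarantee.

**Theorem 2.** *Let the game be regular. Let $\mu$ be a fixed prior on stationary types, with a density on $\Delta_m$ that is bounded above and bounded away from zero. Then every Nash equilibrium satisfies*
$$(1-o(1))\,\sigma\tau\sqrt{d\log T}\;\le\;L\;\le\;(2+o(1))\sqrt{\frac{(m-1)\log T}{gT}}.$$

When the optimal commitment is unique, $d=m-1$, so both bounds scale as $\sqrt{(m-1)\log T/T}$. In Example 1 with a finite horizon, the ratio $L/\sqrt{\log T/T}$ lies between $\frac16-o(1)$ and $2+o(1)$.

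**Remark 1.** The theorem also restricts behavior. By (3) below, in every equilibrium the weighted average distance from $x_t$ to $\mathcal X^*$ has expectation $O(\sqrt{\log T/T})$. This bears on the question in [MS19] of whether the leader would play more deterministically to speed up learning. Pure actions give her the guarantee of Theorem 1, but in equilibrium she randomizes almost exactly as a committed leader would.

**Remark 2.** Regularity cannot be dropped. In a zero-sum game $L\le0$. If $x^*$ is pure with positive margin, Theorem 1 with $\epsilon_t=1/T$ gives $L=O(\log T/T)$.

For general priors, the loss depends on the mass near the optimal commitments.

**Theorem 3.** *Let the game be regular and let $\mu$ be any fixed prior on stationary types. Suppose $r_T\to0$ and $Tr_T^2\to\infty$.*

1. *If $\mu\{\theta:\operatorname{dist}(\theta,\mathcal X^*)\le r_T\}\le e^{-Tr_T^2}$ for large $T$, then $L=\Omega(r_T)$.*
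2. *If $\mu\{\theta:\|\theta-x^*\|_1\le Cr_T,\ g_{j^*}(\theta)\ge cr_T\}\ge e^{-CTr_T^2}$ for constants $c,C>0$ and large $T$, then $L=O(r_T)$.*

For instance, suppose $x^*$ is unique and the density is proportional to $\exp(-\|\theta-x^*\|_1^{-a})$ with $a>0$. Then every equilibrium has $L=\Theta(T^{-1/(2+a)})$.

### 3.3 The maximum possible payoff

Could other commitment types eliminate the loss? Let $L^*(T,\pi)$ be the infimum of $L$ over all priors of mass $\pi$ on arbitrary behavior strategies, all lotteries and all equilibria. Let $\Phi$ be the standard normal distribution function.

**Theorem 4.** *Let the game be regular with a unique optimal pair. For every fixed $\pi\in(0,1)$,*
$$L^*(T,\pi)=\sigma\tau\,\Phi^{-1}(1-\pi)+o(T^{-1/2}).$$

Thus $\pi=\frac12$ is a threshold. Below it, no specification of types lets a sufficiently patient leader reach the Stackelberg payoff. Above it, some specification lets her exceed that payoff.

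**Remark 3.** The type that attains Theorem 4 depends on $T$, but a fixed type attains the same order. Choose $x^\circ$ with $g_{j^*}(x^\circ)=g$. Let the only commitment type play $(1-t^{-1/2})x^*+t^{-1/2}x^\circ$ in round $t$, a sequence in the spirit of the robust commitments of [MS19].

We have $\sum_t\gamma_t/\sqrt t\le2/\sqrt T$ and $\gamma_t\sqrt t\le1/\sqrt T$. Theorem 1 therefore gives
$$L\le\big(2+2g^{-1}\log(1/\pi)\big)/\sqrt T .$$
Under the hypotheses of Theorem 4 with $\pi<\frac12$, every equilibrium of this model has $L=\Theta(T^{-1/2})$.

### 3.4 Noisy observations

Suppose now that action $i$ is not observed. Instead it generates a public signal $z$ from a finite set, with probability $M_{iz}>0$. Assume that the rows of $M$ are linearly independent.

We may take the leader's strategies to depend only on the public history. Replacing a strategy by its conditional law given that history changes no forecast and no payoff.

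**Theorem 5.** *Let the game be regular, with noisy observations as above.*

1. *Part 1 of Theorem 3 continues to hold.*
2. *Suppose the optimal pair is unique. Let $\Delta_I$ be the face of mixtures supported on $I=\operatorname{supp}x^*$, and suppose $g_{j^*}$ is positive somewhere on $\Delta_I$. Let $\mu$ be a fixed prior on stationary types in $\Delta_I$, with a density bounded above and away from zero. Then every equilibrium has $L=\Theta(\sqrt{\log T/T})$.*

The condition on $g_{j^*}$ holds for almost every game. When $x^*$ is fully mixed, the prior is that of Theorem 2.

## 4 Proof sketches

For Theorem 1, the leader imitates $\mathcal C$ while the follower responds as desired. Otherwise she plays the action that most increases the posterior of $\mathcal C$. That posterior cannot exceed one, so such rounds are rare.

The converse rests on indifference. A strategic leader who randomizes earns the same payoff if she shifts probability $\lambda$ toward the costlier actions in her support. Suppose her reputation is $e^{-\Lambda}$ and $\lambda^2T$ is a small enough multiple of $\Lambda$. Then the shift is too slight to make her reputation significant. She pays order $\lambda$ per round and gains almost nothing by misleading the followers. Her equilibrium loss must therefore already be of order $\sqrt{\Lambda/T}$.

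It remains to see why her reputation is small. A leader with small loss plays close to $\mathcal X^*$, which soon refutes every stationary type farther away than roughly $T^{-1/2}$. The surviving types have prior mass $T^{-d/2+o(1)}$.

For Theorem 4, indifference forces every path that the strategic leader might produce to pay at least $V$. Under the followers' forecast, the realized payoff is at best approximately normal, with mean $f^*$ and standard deviation $\sigma\tau$. Only commitment types can account for the paths paying less than $V$, so those paths have probability at most $\pi$.

## 5 Conclusions and Discussion

In regular games with a smooth prior, the leader pays a definite price for her reputation, and its order does not depend on which equilibrium is played.

Two questions remain open. The constants in Theorem 2 do not match, and we do not know the limiting range of $L/\sqrt{\log T/T}$. Also, under noisy observations, our upper bound requires that commitment types avoid actions outside the support of $x^*$. We do not know whether the square-root rate survives without this assumption.

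## Appendix A. Proofs

We handle both observation models together, taking $M$ to be the identity when actions are observed. For $v\in\mathbb R^m$, write $\bar v(z)=\sum_iv(i)M_{iz}$. Fix $K$ with $\|v\|_1\le K\|\bar v\|_1$ for all $v$. Let $P_0$ and $E_0$ refer to equilibrium play by the strategic type, and set
$$e_t=e(p_t,y_t)\ge0,\qquad D_t=\|x_t-p_t\|_1 .$$

We use two standard facts.

First, followers' actions and lotteries contribute the same likelihood factor to every type. So if a set of types has posterior $\nu_t$ and conditional forecast $\theta_t$, then $\nu_{t+1}=\nu_t\bar\theta_t(z_t)/\bar p_t(z_t)$.

Second, let $W(h_t)$ be the strategic leader's expected weighted payoff from round $t$ onward, without renormalization. Whenever $P_0(h_t)>0$, optimality gives
$$W(h_t)\ge\gamma_t(Ay_t)_i+E[W(h_{t+1})\mid h_t,i],\quad\text{with equality if }x_t(i)>0.\tag{1}$$

**Lemma 1.** *There is a constant $C$, and for each $\beta>0$ a constant $C_\beta$, such that every $(p,y)\in\mathcal B$ satisfies*
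$$\operatorname{dist}(p,\mathcal X^*)\le Ce(p,y),\qquad s(p,y)\ge\sigma^2-\beta-C_\beta e(p,y).$$
*If the optimal pair is unique, then also $s(p,y)\le\sigma^2+\beta+C_\beta e(p,y)$.*

*Proof.* For $j\in\operatorname{supp}y$, write $p$ as a convex combination of vertices of the best-response polytope of $j$. There are finitely many vertices, so the weight on those outside $\mathcal X_j^*$ is $O(e(p,j))$. The distance from $p$ to $\mathcal X^*$ is at most twice that weight. Averaging over $j\sim y$ proves the first claim.

By compactness, $s\ge\sigma^2-\beta$ whenever $e$ is below some positive threshold. Under uniqueness, the threshold can be chosen so that also $s\le\sigma^2+\beta$. Take $C_\beta$ to be its reciprocal. ∎

**Lemma 2** (following [Gos11]). *For fixed $\pi<1$,*
$$E_0\sum_t\gamma_tD_t=O(T^{-1/2}),\tag{2}$$
$$E_0\sum_t\gamma_t\operatorname{dist}(x_t,\mathcal X^*)\le CL+O(T^{-1/2}).\tag{3}$$

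*Proof.* Under $P_0$, the log-posterior of the strategic type has conditional drift $\mathrm{KL}(\bar x_t\|\bar p_t)\ge D_t^2/(2K^2)$, by Pinsker's inequality. It starts at $\log(1-\pi)$ and never exceeds zero. Hence $E_0\sum_tD_t^2\le2K^2\log\frac1{1-\pi}$, and Cauchy–Schwarz gives (2).

Since $f^*-x_t^\top Ay_t\ge e_t-D_t$, we obtain $E_0\sum_t\gamma_te_t\le L+O(T^{-1/2})$. Lemma 1 and (2) now give (3). ∎

### A.1 Proof of Theorem 1

Let $\nu_t$ be the posterior of $\mathcal C$ and $\theta_t$ its conditional forecast. By convexity, $\theta_t$ satisfies both inequalities in the hypothesis. Call round $t$ *good* if $g_j(p_t)>0$, and *bad* otherwise. Consider the following deviation:

- In a good round, play $\theta_t$.
- In a bad round, play an action $i\in\operatorname{supp}\theta_t$ that maximizes $\theta_t(i)/p_t(i)$.

The deviation keeps $\nu_t>0$. It therefore visits only histories of positive probability, at which the followers best respond.

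In a good round, the follower plays $j$ and the expected loss is at most $\epsilon_t$. The drift of $\log\nu_t$ is $\mathrm{KL}(\theta_t\|p_t)\ge0$.

In a bad round, the loss is at most $1$. Some $k$ satisfies $\langle\theta_t-p_t,b_j-b_k\rangle\ge\kappa_t$, so $\|\theta_t-p_t\|_1\ge\kappa_t$. If $R\ge1$ is the maximal ratio, then
$$\frac1R\le\sum_i\min\{\theta_t(i),p_t(i)\}=1-\tfrac12\|\theta_t-p_t\|_1\le e^{-\kappa_t/2}.$$
Thus $\log\nu_t$ increases by at least $\kappa_t/2$.

Since $\nu_1=\mu(\mathcal C)$ and $\nu_t\le1$, it follows that
$$E\sum_t\kappa_t\mathbf 1\{t\text{ is bad}\}\le2\log\frac1{\mu(\mathcal C)}.$$
The deviation therefore loses at most the stated amount, and the equilibrium payoff is at least the deviation payoff. ∎

### A.2 A small reputation forces a loss

The next lemma allows arbitrary commitment types, which may vary with $T$.

**Lemma 3.** *Let $\sigma>0$. Consider any sequence of priors and equilibria with $T\to\infty$ and $\pi\le e^{-\Lambda}$, where $\Lambda\to\infty$ and $\Lambda=o(T)$. Then*
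$$L\ge(1-o(1))\,\sigma\tau\sqrt{2\Lambda}.$$

*Proof.* Fix $\alpha\in(0,\frac12)$ and $\beta>0$. Set $\lambda_t=\lambda T\gamma_t\le\lambda$, where $\lambda$ is defined by
$$\frac{\sigma^2}2\sum_t\lambda_t^2=(1-2\alpha)\Lambda,\qquad\text{equivalently}\qquad\sigma\lambda T\tau=\sqrt{2(1-2\alpha)\Lambda}.\tag{4}$$
Then $\lambda\to0$ and $\lambda^2T\to\infty$.

**Step 1: a tilted strategy with the same payoff.** Put $s_t=s(x_t,y_t)$ and
$$\phi_t(i)=\min\{1,\sigma^2/s_t\}\,\big(x_t^\top Ay_t-(Ay_t)_i\big),\qquad\tilde x_t(i)=x_t(i)\big(1+\lambda_t\phi_t(i)\big).$$
The minimum is read as $1$ when $s_t=0$. Under $x_t$, the function $\phi_t$ has mean zero and variance at most $\sigma^2$, and $|\phi_t|\le1$. So for large $T$, $\tilde x_t$ is a mixture with the same support as $x_t$. Its stage payoff is
$$\tilde x_t^\top Ay_t=x_t^\top Ay_t-\lambda_t\min\{s_t,\sigma^2\}.$$

Let $\tilde E$ denote expectation when the leader plays $\tilde x$. Only histories of positive $P_0$-probability are reached. Iterating the equality in (1) gives
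$$L=\tilde E\sum_t\gamma_t\big(f^*-\tilde x_t^\top Ay_t\big).\tag{5}$$

The tilted signal law is $\bar x_t(1+\lambda_t\hat\phi_t)$, where $\hat\phi_t(z)$ is the conditional mean of $\phi_t$ given $z$ under $x_t$. Under $\bar x_t$, the function $\hat\phi_t$ again has mean zero and variance at most $\sigma^2$, and $|\hat\phi_t|\le1$.

**Step 2: the reputation stays small.** Let $\rho_t$ be the posterior odds of commitment against the strategic type. Let $q_t$ be the forecast conditional on commitment, chosen arbitrarily if $\rho_t=0$. Then
$$p_t=\frac{x_t+\rho_tq_t}{1+\rho_t},\qquad\rho_{t+1}=\rho_t\frac{\bar q_t(z_t)}{\bar x_t(z_t)}.$$
Hölder's inequality, followed by a second-order expansion, gives
$$\sum_z\bar q_t^{\,\alpha}\bar x_t^{1-\alpha}(1+\lambda_t\hat\phi_t)\le\Big(\sum_z\bar x_t(1+\lambda_t\hat\phi_t)^{\frac1{1-\alpha}}\Big)^{1-\alpha}\le\exp\Big((1+O(\lambda))\frac{\alpha}{1-\alpha}\frac{\sigma^2\lambda_t^2}2\Big).$$
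The left side is the factor by which $\rho_t^\alpha$ is multiplied in conditional expectation. By (4) and $\rho_1\le2e^{-\Lambda}$,
$$\sup_t\tilde E\rho_t^\alpha\le2\exp\Big(-\alpha\Lambda+(1+o(1))\,\alpha\frac{1-2\alpha}{1-\alpha}\Lambda\Big)\to0 .$$
Define $w_t=\sqrt{\rho_t}/(1+\sqrt{\rho_t})$. Since $w_t\le\min\{1,\sqrt{\rho_t}\}\le\rho_t^\alpha$,
$$\sup_t\tilde Ew_t\to0.\tag{6}$$

**Step 3: the forecast stays close to $x_t$.** Let
$$H_t^2=1-\sum_z\sqrt{\bar x_t\bar q_t}=\tfrac12\big\|\sqrt{\bar x_t}-\sqrt{\bar q_t}\big\|_2^2 .$$
Using $\sum_z\bar x_t\hat\phi_t=0$ and Cauchy–Schwarz,
$$\sum_z\sqrt{\bar x_t\bar q_t}\,(1+\lambda_t\hat\phi_t)-1=-H_t^2+\lambda_t\sum_z\hat\phi_t\sqrt{\bar x_t}\big(\sqrt{\bar q_t}-\sqrt{\bar x_t}\big)\le-H_t^2+\sqrt2\lambda H_t\le\lambda^2-\frac{H_t^2}2.$$

The potential $\Psi_t=\log(1+\sqrt{\rho_t})\ge0$ satisfies
$$\Psi_{t+1}-\Psi_t\le w_t\Big(\sqrt{\bar q_t(z_t)/\bar x_t(z_t)}-1\Big).$$
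Its conditional drift is therefore at most $w_t(\lambda^2-H_t^2/2)$.

Because $\gamma_t$ is nonincreasing, summation by parts gives $\sum_t\gamma_t\tilde E[\Psi_t-\Psi_{t+1}]\le\Psi_1/T$. Hence
$$\tilde E\sum_t\gamma_tw_tH_t^2\le2\lambda^2+2\Psi_1/T=O(\lambda^2).\tag{7}$$

Next, $\rho_t/(1+\rho_t)\le2w_t$ and $\|\bar x_t-\bar q_t\|_1\le2\sqrt2H_t$, so $D_t\le6Kw_tH_t$. Cauchy–Schwarz with (6) and (7) yields
$$\tilde E\sum_t\gamma_tD_t=o(\lambda).\tag{8}$$

**Step 4: the loss.** We have $s_t\ge s(p_t,y_t)-3D_t$. By Lemma 1,
$$f^*-\tilde x_t^\top Ay_t\ge e_t-D_t+\lambda_t\big(\sigma^2-\beta-C_\beta e_t-3D_t\big).$$
For large $T$ we have $\lambda C_\beta\le1$, so the right side is at least $\lambda_t(\sigma^2-\beta)-4D_t$. Now (5) and (8) give
$$L\ge(\sigma^2-\beta)\lambda T\tau^2-o(\lambda).$$
Since $T\tau^2\ge\frac12$, substituting (4) gives
$$\liminf\frac{L}{\sigma\tau\sqrt{2\Lambda}}\ge\Big(1-\frac\beta{\sigma^2}\Big)\sqrt{1-2\alpha}.$$
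Let $\alpha,\beta\to0$. ∎

### A.3 Proofs of Theorems 2 and 3

#### A.3.1 Distant stationary types are refuted

Write $L^+=\max\{L,0\}$.

**Lemma 4.** *Let $\sigma>0$ and let $\mu$ be a fixed prior on stationary types. Suppose that, along a sequence of equilibria with $T\to\infty$,*
$$r\to0,\quad\Lambda\to\infty,\quad\Lambda=o(Tr^2),\quad L^+=o(r),\quad\mu\{\operatorname{dist}(\theta,\mathcal X^*)\le r\}\le e^{-\Lambda}.$$
*Then $L\ge(1-o(1))\sigma\tau\sqrt{2\Lambda}$.*

*Proof.* Fix $\alpha\in(0,\frac12)$ and let $N=\lfloor\alpha T\rfloor$. For $t\le N$ we have $\gamma_t\ge1/(2T)$. Since $T^{-1/2}=o(r)$, inequality (3) gives
$$E_0\sum_{t\le N}\operatorname{dist}(x_t,\mathcal X^*)=o(Tr).\tag{9}$$

At every history, choose a point $\hat x_t\in\mathcal X^*$ nearest to $x_t$, and an index $J_t$ with $\hat x_t\in\mathcal X^*_{J_t}$. Both are functions of $h_t$. Let $\mathbf 1_z$ be the unit vector of signal $z$. Define $G$ to be the event that, for every $j$,
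$$\Big\|\sum_{t\le N:\,J_t=j}\big(\mathbf 1_{z_t}-M^\top\hat x_t\big)\Big\|_1\le\frac{Nr}{2nK}.$$
Under $P_0$, each sum consists of a martingale of expected norm $O(\sqrt N)$ and a bias controlled by (9). Markov's inequality gives $P_0(G)\to1$.

Now consider a type $\theta$ with $\operatorname{dist}(\theta,\mathcal X^*)>r$, and let $P_\theta$ be the law it induces. On any path, some index $j$ occurs at least $N/n$ times. The average of $\hat x_t$ over those rounds lies in the convex set $\mathcal X_j^*$. Hence
$$\Big\|\sum_{t\le N:\,J_t=j}M^\top(\theta-\hat x_t)\Big\|_1\ge\frac{Nr}{nK}.$$
On $G$, one of the $n$ sums $\sum_{t\le N:J_t=j}(\mathbf 1_{z_t}-\bar\theta)$ must therefore have norm at least $Nr/(2nK)$. These sums are $P_\theta$-martingales with bounded increments. Azuma's inequality, applied to each coordinate, gives $P_\theta(G)\le C'e^{-cNr^2}$, uniformly in such $\theta$.

By Bayes' rule,
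$$E_0[\rho_{N+1}\mathbf 1_G]\le\frac1{1-\pi}\int P_\theta(G)\,\mu(d\theta)\le\frac{e^{-\Lambda}+C'e^{-cNr^2}}{1-\pi}=O(e^{-\Lambda}).$$
So the event $F=\{\rho_{N+1}\le e^{-(1-\alpha)\Lambda}\}$ has $P_0(F)\to1$.

At a history in $F$ with positive $P_0$-probability, continuation play is a Nash equilibrium of the game whose prior is the current posterior. After normalization, that game has horizon $T-N$ or the same discount factor. Lemma 3 applies uniformly over these histories, because it holds along every sequence.

Undoing the normalization, the conditional weighted loss after round $N$ is at least
$$(1-o(1))\,\sigma\sqrt{2(1-\alpha)\Lambda\sum_{t>N}\gamma_t^2}.$$
Here $\sum_{t>N}\gamma_t^2\ge\tau^2-\alpha/T\ge(1-2\alpha)\tau^2$.

The first $N$ rounds and the histories outside $F$ together contribute at least $-E_0\sum_t\gamma_tD_t$. By (2), this is $-O(T^{-1/2})=-o(\tau\sqrt\Lambda)$. Adding the contributions and letting $\alpha\to0$ proves the lemma. ∎

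#### A.3.2 Completing the proof of Theorem 2

For the upper bound, fix $g'\in(0,g)$ and consider the stationary types
$$\mathcal C_\epsilon=\{(1-\epsilon)x^*+\epsilon x:\ x\in\Delta_m,\ g_{j^*}(x)\ge g'\}.$$
Each has payoff at least $f^*-\epsilon$ against $j^*$. By concavity, each has margin at least $g'\epsilon$. Also $\mu(\mathcal C_\epsilon)\ge c\epsilon^{m-1}$ for some $c>0$. Theorem 1 gives
$$L\le\epsilon+\frac{2(m-1)\log(1/\epsilon)+O(1)}{g'\epsilon T}.$$
Choosing $\epsilon=\sqrt{(m-1)\log T/(g'T)}$ yields $L\le(2+o(1))\epsilon$. Let $g'\uparrow g$.

For the lower bound, take $r=(\log T)/\sqrt T$. The upper bound shows that $L^+=o(r)$. The $r$-neighborhood of $\mathcal X^*$ has prior mass $O(r^d)$. Lemma 4 therefore applies with $\Lambda=(d/2-o(1))\log T$. ∎

#### A.3.3 Completing the proof of Theorem 3

Part 2 follows directly from Theorem 1.

If part 1 failed, some sequence of equilibria would have $L^+/r_T\to0$. Set
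$$\eta=\max\{L^+/r_T,\ (Tr_T^2)^{-1/2}\}\to0,\qquad\Lambda=\eta\,Tr_T^2 .$$
The hypotheses of Lemma 4 hold, so $L\ge c\sqrt\eta\,r_T$ for some $c>0$. This contradicts $L\le\eta r_T$ for large $T$. ∎

### A.4 Proof of Theorem 4

Actions are observed in this section. Fix a real number $\eta$. We show that payoff $f^*-\eta\sigma\tau$ is eventually unattainable if $\Phi(\eta)<1-\pi$, and eventually attainable if $\Phi(\eta)>1-\pi$.

We use the martingale central limit theorem [HH80, Corollary 3.1] in the following form. Suppose an array of martingale differences is bounded by constants tending to zero, and its total conditional variance tends in probability to $\sigma^2$. Then its sum converges in law to $\mathcal N(0,\sigma^2)$. Discounted sums may be truncated at $t=T^2$ with negligible error.

#### A.4.1 No type space does better

Suppose $V\ge f^*-\eta\sigma\tau$ along a sequence of equilibria with $T\to\infty$.

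For each history $h_t$ and leader action $i$, select one follower action and one lottery outcome of positive conditional probability. Call the resulting history $h_t\cdot i$. When $P_0(h_t)>0$ and $x_t(i)>0$, the equality in (1) lets us make the selection so that
$$W(h_t)\le\gamma_t(Ay_t)_i+W(h_t\cdot i).\tag{10}$$

Consider an auxiliary experiment. Draw a type from the prior, let it choose actions $I_t$ by its own strategy, and set $h_{t+1}=h_t\cdot I_t$. The posterior at each history is the same as in the game. Thus $I_t$ has conditional law $p_t$ given $h_t$, and $(p_t,y_t)\in\mathcal B$.

Put $U=\sum_t\gamma_t(Ay_t)_{I_t}$. If the type is strategic, iterating (10) gives $U\ge V$. Therefore
$$\Pr[U\ge V]\ge1-\pi.\tag{11}$$

On the other hand,
$$U=f^*-\sum_t\gamma_te_t+\sum_t\gamma_t\zeta_t,$$
where the $\zeta_t$ are martingale differences with $|\zeta_t|\le1$ and conditional variance $s(p_t,y_t)$. Let $S$ be the first round in which $\sum_{t\le S}\gamma_te_t>T^{-1/4}$, with $S=\infty$ if there is none.

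The event $\{S<\infty,\ U\ge V\}$ requires $\sum_t\gamma_t\zeta_t\ge T^{-1/4}-\eta\sigma\tau$. By Chebyshev's inequality, it has probability $O(T^{-1/2})$.

Let $\zeta_t'=\zeta_t$ for $t<S$. For $t\ge S$, let $\zeta'_t$ be an independent fair choice of $\pm\sigma$. The event $\{t<S\}$ is determined by $h_t$, so these are martingale differences.

The terms $\gamma_t\zeta'_t/\tau$ are $O(T^{-1/2})$. By Lemma 1, their total conditional variance is within $\beta+2C_\beta T^{-1/4}$ of $\sigma^2$, for every $\beta>0$. The central limit theorem gives
$$\Pr[S=\infty,\ U\ge V]\le\Pr\Big[\sum_t\gamma_t\zeta_t'\ge-\eta\sigma\tau\Big]\to\Phi(\eta).$$
Together with (11), this proves $\Phi(\eta)\ge1-\pi$.

#### A.4.2 A type that attains the bound

Suppose $\Phi(\eta)>1-\pi$ and put $V=f^*-\eta\sigma\tau$. We first specify the forecasts and the followers' play. We then split the forecasts into a strategic type and one commitment type.

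Fix a stage Nash equilibrium $(x^{\rm NE},y^{\rm NE})$ with leader payoff $v$. It belongs to $\mathcal B$ and has zero payoff variance, so $\sigma>0$ implies $v<f^*$. Let $c_i=A_{ij^*}-v$, and let $\bar c=\max_ic_i>0$ be attained at $\bar\imath$. By regularity, there is a fully mixed $x^\circ$ to which $j^*$ is a best response.

**Target play.** Maintain a public balance, starting at $R_1=V-v$. For large $T$ this exceeds $\gamma_1\bar c$. Round $t$ proceeds as follows.

1. If $R_t>\gamma_t\bar c$, the round is *ordinary*. The target forecast is $x^*$, the follower plays $j^*$, and $R_{t+1}=R_t-\gamma_tc_{I_t}$.
2. If $0<R_t\le\gamma_t\bar c$, a lottery is held just before the round. It raises the balance to $\gamma_t\bar c$ with probability $R_t/(\gamma_t\bar c)$, and otherwise sets it to zero. If it is raised, the round is *closing*. The target forecast is $x^\circ$, the follower plays $j^*$, and $R_{t+1}=\gamma_t(\bar c-c_{I_t})$.
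3. Once the balance is zero, it stays zero. The target forecast is $x^{\rm NE}$ and the follower plays $y^{\rm NE}$.

The followers best respond to the target forecasts. The balance is bounded and nonnegative, and the lotteries preserve its mean.

Under any leader strategy, the expected weighted payoff in round $t$ is at most $\gamma_tv+E[R_t-R_{t+1}]$. So no strategy earns more than $V$. A strategy earns exactly $V$ if it brings the balance to zero almost surely during the game and plays $x^{\rm NE}$ afterwards.

**The probability of reaching zero.** Let $\psi(h)$ be the probability of reaching zero from history $h$, when actions follow the target forecasts and *every remaining lottery raises the balance*. We claim that
$$\psi(\emptyset)\ge\Phi(\eta)-o(1).\tag{12}$$

Let $k=\lceil T^{1/4}\rceil$. Until the first closing round, the actions can be read from an i.i.d. sequence $I_t\sim x^*$. Suppose no closing round occurs or, for a finite horizon, that none occurs among the first $T-k$ rounds. Then this sequence satisfies
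$$\sum_t\gamma_tA_{I_tj^*}\le V+k/T .$$
Since $k/T=o(\tau)$, this event has probability $\Phi(-\eta)+o(1)$.

Otherwise, consider the $k$ rounds beginning with the first closing round. During them, $\hat R_t=R_t/\gamma_t$ starts at most $1$ and remains $O(k)$. We have $\gamma_t/\gamma_{t+1}=1+O(1/T)$. So for large $T$, an ordinary round decreases $\hat R_t$ by at least $(f^*-v)/2$ in expectation, and a closing round increases it by at most $2$.

Each closing round reaches zero with probability at least $x^\circ(\bar\imath)$. The expected number of closing rounds is thus at most $1/x^\circ(\bar\imath)$. Since $\hat R_t\ge0$, the expected number of ordinary rounds in the window is also $O(1)$. By Markov's inequality, the balance survives all $k$ rounds with probability $O(1/k)$. This proves (12), so $\psi(\emptyset)\ge1-\pi$ for large $T$.

**The two types.** Write $p(h)$ for the target forecast. Write $hi$ for the successor of $h$ after action $i$, with any lottery raising the balance. At a history with positive balance and $\psi(h)>0$, let the strategic type play
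$$x(h)(i)=p(h)(i)\,\frac{\psi(hi)}{\psi(h)}.$$
At all other histories, let her play $p(h)$.

When all lotteries raise the balance, this is target play conditioned on reaching zero. Any other lottery outcome sets the balance to zero at once. So she reaches zero almost surely, earns $V$, and is playing a best response.

For a strategy $x$, let $\omega_x(h)$ be the product of the probabilities it assigns to the leader's actions along $h$. The ratios above telescope, giving
$$\omega_x(h)\le\frac{\omega_p(h)}{\psi(\emptyset)}\le\frac{\omega_p(h)}{1-\pi}.$$
Hence $\omega_q=(\omega_p-(1-\pi)\omega_x)/\pi$ is nonnegative. It equals $1$ at the empty history, and it satisfies the same linear consistency relations as $\omega_p$ and $\omega_x$. It therefore defines a behavior strategy $q$.

Take $q$ as the only commitment type. Then $(1-\pi)\omega_x+\pi\omega_q=\omega_p$, so the Bayesian forecasts equal the target forecasts. We have constructed an equilibrium with payoff $V$. ∎

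### A.5 Proof of Theorem 5

Lemmas 1–4 were proved for general $M$, so part 1 follows as in Section A.3.3.

For part 2, we first prove the upper bound. Define $\mathcal C_\epsilon$ as in Section A.3.2, with $x$ restricted to $\Delta_I$, $g'>0$ small, and $\epsilon\le\frac12$. Then $\mu(\mathcal C_\epsilon)\ge c\epsilon^{|I|-1}$. Define $\nu_t$, $\theta_t$ and good and bad rounds as in Section A.1. Put
$$\iota=\min\Big\{\tfrac12\min_{i\in I}x^*(i),\ \min_{i,z}M_{iz}\Big\}>0 .$$
In a good round, set $\xi_t=\theta_t$. In a bad round, set
$$\xi_t=\theta_t+\iota\,\frac{\theta_t-p_t}{\|\theta_t-p_t\|_1}.$$

The entries of $\xi_t$ sum to one, and $\bar\xi_t$ is a probability vector by the choice of $\iota$. The vector $\xi_t$ may have negative entries, so it need not be a strategy. However, $\xi_t(i)<0$ requires $i\notin I$ and $p_t(i)>0$. No commitment type plays such an action, so $x_t(i)>0$ and (1) holds with equality at $i$.

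We may therefore multiply (1) by $\xi_t(i)$ and sum over $i$:
$$W(h_t)\ge\gamma_t\,\xi_t^\top Ay_t+\sum_z\bar\xi_t(z)\,E[W(h_{t+1})\mid h_t,z].$$

Let $E^\xi$ refer to the process whose signals have conditional laws $\bar\xi_t$, with followers and lotteries unchanged. Since $M$ is positive, every history it reaches has positive $P_0$-probability. Iterating the last inequality gives
$$L\le E^\xi\sum_t\gamma_t\big(f^*-\xi_t^\top Ay_t\big)\le\epsilon+\frac2T\,E^\xi[\text{number of bad rounds}].$$

In a good round, $\log\nu_t$ has drift $\mathrm{KL}(\bar\theta_t\|\bar p_t)\ge0$. In a bad round, Pinsker's inequality bounds its drift below by
$$\frac{\iota}{\|\theta_t-p_t\|_1}\sum_z(\bar\theta_t-\bar p_t)\log\frac{\bar\theta_t}{\bar p_t}\ \ge\ \frac{\iota\,\|\bar\theta_t-\bar p_t\|_1^2}{\|\theta_t-p_t\|_1}\ \ge\ \frac{\iota g'\epsilon}{K^2}.$$
Since $\nu_t\le1$, the expected number of bad rounds is $O(\epsilon^{-1}\log(1/\epsilon))$. Taking $\epsilon=\sqrt{\log T/T}$ proves the upper bound.

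Finally, $\sigma>0$ implies $|I|\ge2$, and the $r$-neighborhood of $x^*$ has prior mass $O(r^{|I|-1})$. Lemma 4 with $r=(\log T)/\sqrt T$ gives
$$L\ge(1-o(1))\,\sigma\tau\sqrt{(|I|-1)\log T}.\qquad∎$$
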